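\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bir}{\operatorname{Bir}(\PP^2)}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\statement}[2]{\par\medskip\noindent\textbf{#1}.--- \textit{#2}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\title{Adjunction and Cremona transformations of order 5\\[4pt]
\large Adjonction et transformations de Cremona d'ordre 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An automorphism of odd order of a rational surface is birationally linearizable as soon as it preserves a pencil whose adjoint system is empty. From this criterion we deduce the classification of Cremona transformations of order 5, due to de Fernex and Beauville--Blanc. The proof uses neither the classification of minimal rational $G$-surfaces nor the geometry of the quintic Del Pezzo surface.

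\medskip
\noindent\textbf{R\'esum\'e.} Un automorphisme d'ordre impair d'une surface rationnelle est birationnellement lin\'earisable d\`es qu'il pr\'eserve un pinceau dont le syst\`eme adjoint est vide. Ce crit\`ere fournit une preuve directe de la classification des transformations de Cremona d'ordre 5, due \`a de Fernex et Beauville--Blanc.
\end{abstract}

\section{The result}

Surfaces are smooth and projective over $\C$, and $K$ denotes the canonical class. An automorphism of a rational surface can be transported to the plane by a birational map, and so determines a conjugacy class in the \emph{Cremona group} $\Bir$. We call it \emph{linearizable} if this class meets $PGL_3(\C)$.

Examples of order 5 are provided by the Del Pezzo surfaces of degree 1 in $\PP(1,1,2,3)$ with an equation and an automorphism of the form
\begin{equation}\tag{$*$}
xy^5=F(x,z,w),\qquad (x:y:z:w)\mapsto (x:\zeta y:z:w),
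\end{equation}
where $F$ has weighted degree 6 and $\zeta$ is a primitive fifth root of unity. This is case A3 in \cite{dF}, whose plane models make up Example E3 of that paper. We give a short proof of the theorem of \cite{B-Bl}:

\statement{Theorem}{An element of order $5$ of $\Bir$ is linearizable or conjugate to an automorphism of type $(*)$. The linearizable elements of order $5$ form a single conjugacy class.}

The original proof has two parts. De Fernex \cite{dF} classifies the minimal pairs by equivariant Mori theory, and settles every case except the quintic Del Pezzo surface. Beauville and Blanc \cite{B-Bl} project that surface from the tangent plane at a fixed point, and use its ten lines to recognize the projection as a de Jonqui\`eres transformation. One can also construct the inverse map, by blowing up five points of the plane and contracting the conic through them; one then needs the uniqueness of the quintic surface and its automorphism group (\cite[Theorem 3.20]{S}, \cite[Proposition 4.4]{PSY}).

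Our proof needs no list of minimal pairs, no analysis of conic bundles, and no map from the quintic surface to the plane. Their place is taken by one criterion, the Proposition below: it is enough to find an invariant class $L$ with $h^0(L)\ge 2$ and $h^0(K+L)=0$. Riemann--Roch supplies such a class unless we are on a Del Pezzo surface of degree 1, and there the equation $(*)$ can be read off. Beyond the basic theory of surfaces, we use only the theorems of L\"uroth and Tsen and the sextic equation of a Del Pezzo surface of degree 1.

The closest earlier work is \cite{Bl}. There Blanc uses the anticanonical curves singular at a fixed point, already considered in \cite{B-Bl}, to find invariant pencils of rational curves on Del Pezzo surfaces \cite[Lemma 4.2]{Bl}; step (b) below is this idea. His classification starts from that of minimal pairs, and treats the transformations preserving such a pencil by group cohomology. Step (a) is the classical termination of adjunction, as in Kodaira's proof of Castelnuovo's theorem (see \cite[Ch.~V]{B}, and \cite{I} for its use in the theory of minimal models). Step (d) is the monomial argument of \cite{B-Bl}. Our contribution is to reduce the theorem to the criterion and to prove the criterion directly. No result of these papers is assumed.

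\statement{Corollary}{An element of order $5$ of $\Bir$ is linearizable exactly when all the curves that it fixes pointwise are rational.}

Indeed, this property holds for a nontrivial linear automorphism, and is preserved by conjugation because birational maps of surfaces contract only rational curves. It fails for $(*)$: the anticanonical curve $y=0$ is integral of arithmetic genus 1, and it is smooth, being a component of the fixed locus. In particular the two cases of the theorem exclude each other.

\section{The proof}

We begin with the criterion.

\statement{Proposition}{Let $\sigma$ be an automorphism of odd order $n$ of a rational surface $S$. Suppose that some $\sigma$-invariant class $L\in\Pic(S)$ satisfies $h^0(L)\ge 2$ and $h^0(K+L)=0$. Then $\sigma$ is linearizable.}

\noindent\textit{Proof}: We look for two eigenfunctions $t,v$ of $\sigma$ which generate the field $M=\C(S)$. The birational map $(t:v:1)$ will then conjugate $\sigma$ to a diagonal automorphism of $\PP^2$.

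The projective transformation of $|L|$ induced by $\sigma$ preserves a pencil. This pencil defines a $\sigma$-stable subfield $\C(u)$ of $M$. Let $k$ be its algebraic closure in $M$; it is $\sigma$-stable too. Since $k$ is the function field of a curve dominated by $S$, L\"uroth's theorem gives $k=\C(t)$. A homography of finite order is diagonalizable, so we may take $t$ to be an eigenfunction.

As $k$ is algebraically closed in $M$, a general fibre $C$ of $t:S\dashrightarrow\PP^1$ is irreducible. As $u$ is a function of $t$, the curve $C$ is contained in a member of $|L|$, so $h^0(K+C)=0$. We also have $h^2(K+C)=h^0(-C)=0$, hence
$$p_a(C)=\chi(K+C)\le 0 .$$
Thus $M$ is the function field of a smooth projective curve $\Gamma$ of genus 0 over $k$. By Tsen's theorem (a conic over $\C(t)$ has a rational point), $\Gamma$ has a point $P$ of degree 1.

Since $\sigma$ preserves $k$, it acts on the divisors of $\Gamma$ and preserves their degrees. Choose a $\sigma$-invariant function $f\in M\smallsetminus k$; this is possible because $M^\sigma$ has transcendence degree 2. The differential $df$ on $\Gamma$ is nonzero, and its divisor is invariant of degree $-2$. Therefore
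$$D=P+\sigma P+\dots+\sigma^{n-1}P+\frac{n-1}{2}\operatorname{div}(df)$$
is an invariant divisor of degree 1. The space $V=H^0(\Gamma,\mathcal O(D))\subset M$ has dimension 2 over $k$, and the ratio of the two elements of any basis generates $M$ over $k$. Now $\sigma$ acts on $V$ as a $\C$-linear map of finite order, so $V$ is spanned by eigenfunctions. Two of them form a $k$-basis, and we take for $v$ their ratio.\fin

\noindent\textit{Proof of the theorem}: Let $\sigma\in\Bir$ have order 5. We can realize it as an automorphism of a rational surface $S$: normalize a projective model of $\C(\PP^2)^\sigma$ in $\C(\PP^2)$, and take the minimal resolution. Choose such an $S$ with Picard number $\rho$ as small as possible. In steps (a)--(c) we assume that $\sigma$ is not linearizable, and show that it is of type $(*)$.

\step{(a) The class $-K$ is ample and generates $\Pic(S)^\sigma$.}
Let $H$ be any invariant ample class; one is obtained by summing the transforms of an ample class. Since $S$ is rational, $K$ is not nef. So there is a largest integer $m\ge0$ for which $L=H+mK$ is nef, and there is an irreducible curve $E$ with $(K+L)\cdot E<0$.

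Suppose that $K+L$ is effective. Then $E^2<0$, and also $K\cdot E<0$, so $E$ is a $(-1)$-curve. Let $Z$ be the sum of its distinct transforms $E_i$. We have $(K+L)\cdot Z<0$, so $Z$ is not nef. Hence the numbers
$$Z\cdot E_i=-1+\sum_{j\ne i}E_j\cdot E_i ,$$
which are all equal, are negative. The $E_i$ are therefore disjoint, and contracting them contradicts the choice of $S$. Thus $h^0(K+L)=0$.

Suppose now that $L\neq0$. Since $L$ is nef, $h^2(K+L)=h^0(-L)=0$. So $\chi(K+L)\le0$, that is, $(K+L)\cdot L\le-2$. As $L^2\ge0$, we get $(K-L)\cdot L\le-2$. Then $K-L$ is not effective, and Riemann--Roch gives
$$h^0(L)\ge 1-\tfrac12(K-L)\cdot L\ge2 .$$
This is excluded by the Proposition. Hence $L=0$, that is, $H=-mK$. Every invariant class is a difference of two invariant ample classes, so (a) follows.

\step{(b) We have $K^2=1$.}
By (a), the characteristic polynomial of $\sigma$ on $\Pic(S)$ is $(T-1)(T^4+T^3+T^2+T+1)^j$ for some $j\ge0$. The positive integer $K^2=10-\rho=9-4j$ is thus equal to 1 or at least 5.

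Suppose that $K^2\ge5$. Riemann--Roch gives $h^0(-K)\ge K^2+1\ge6$. The group $\langle\sigma\rangle$ cannot act freely, since $\chi(\mathcal O_S)=1$ is not divisible by 5. Let $\varepsilon:S'\to S$ be the blow-up of a fixed point, with exceptional curve $E$. Then $\sigma$ lifts to $S'$ and preserves the class $L=-\varepsilon^*K-2E$. A double point imposes at most three linear conditions, so
$$h^0(L)\ge 6-3,\qquad\text{while}\qquad K_{S'}+L=-E .$$
This too is excluded by the Proposition.

\step{(c) The equation.}
We now know that $S$ is a Del Pezzo surface of degree 1. Its anticanonical ring $\bigoplus_{i\ge0}H^0(-iK)$ is therefore $\C[x,y,z,w]/(\Phi)$, where the generators have degrees $1,1,2,3$, and $\Phi$ has degree 6 and contains the monomials $z^3$ and $w^2$ \cite[\S8.3]{D}.

As $\sigma$ acts diagonalizably on each graded piece, we may choose the generators to be eigenvectors. Their eigenvalues $\alpha,\beta,\gamma,\delta$ are fifth roots of unity. Then $\Phi$ is an eigenvector, so $\gamma^3=\delta^2$; in other words $\gamma=\mu^2$ and $\delta=\mu^3$, with $\mu=\delta/\gamma$. Dividing the action in each degree $i$ by $\mu^i$ does not change the automorphism of $S$. So we may assume that $\gamma=\delta=1$, and then every monomial of $\Phi$ is invariant.

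The affine surface $\Phi(1,y,z,w)=0$ is smooth, so its equation has a nonzero constant or linear term. Thus $\Phi$ contains one of
$$x^6,\quad x^5y,\quad x^4z,\quad x^3w ,$$
whose eigenvalues are $\alpha,\beta,\alpha^4,\alpha^3$. It follows that $\alpha=1$ or $\beta=1$. Exchanging $x$ and $y$ if necessary, we have $\alpha=1$, and $\beta\ne1$ because $\sigma\ne1$. The only invariant monomial of degree 6 involving $y$ is now $xy^5$. It must occur in $\Phi$, for otherwise $(0:1:0:0)$ would be a singular point of $S$. Hence $\sigma$ is of type $(*)$.

\step{(d) The linear class.}
Fix a primitive fifth root of unity $\zeta$. In suitable affine coordinates, a linear automorphism of order 5 is $(t,v)\mapsto(\zeta^at,\zeta^bv)$ with $a\not\equiv0 \pmod 5$. Replacing $v$ by $t^iv$ for a suitable $i$ makes $b=1$. Replacing next $t$ by $tv^{-a}$ makes $a=0$. Both changes of coordinates are birational, so all these automorphisms are conjugate to $(t,v)\mapsto(t,\zeta v)$.\fin

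\noindent\textit{Remark}.--- The second paragraph of (b) does not use minimality. Together with the Proposition, it shows that every automorphism of odd prime order of a rational surface with $K^2\ge4$ is linearizable. This includes the statement of \cite{B-Bl} on the quintic surface.

The proof also recovers the linearizability of all elements of prime order $p\ge7$ \cite{dF}. Step (a) is unchanged and gives $K^2=9-(p-1)j>0$, so the only case left is $p=7$, $K^2=3$. Then $S$ is a cubic surface, and the sum of the seven transforms of a line is an invariant class of degree 7. It cannot be an integral multiple of $K$, which contradicts (a).

\end{document}
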